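\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Gtr}{\Gamma_{\rm tr}}
\newcommand{\Gsh}{\Gamma_{\rm sh}}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Modified scattering at critical regularity]{Modified scattering for the nonresonant cubic Schr\"odinger equation on $\R\times\T^d$ at critical regularity}
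\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Schr\"odinger equation on $\R\times\T^d$, with a flat metric and a convolution potential satisfying a nonresonance condition. In every dimension we prove sharp decay, uniform Sobolev bounds and modified scattering for small data which have the critical number $(d-1)/2$ of derivatives and carry a weight $\jb x^\alpha$, $\alpha>1/2$. Neither threshold depends on the Diophantine exponent, and the bounds tolerate stretched exponential small divisors. We show that the two thresholds are sharp, and that the mere absence of nontrivial resonances does not imply the Sobolev bounds.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}
A basic question about a Hamiltonian dispersive equation is whether small solutions satisfy
\begin{equation}\label{stab}
\|U(t)\|_{H^s}\le C_s\|U(0)\|_{H^s}\qquad\text{for all }t\ge0 .
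\end{equation}
For the cubic Schr\"odinger equation on $\T^2$ this fails when $s>1$ \cite{CKSTT}, and it still fails after adding a convolution potential \cite{G}; see \cite{GG} for irrational tori. On $\R\times\T^d$, $d\le4$, Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} proved that small localized solutions in $H^{30}$ follow the resonant system of the torus. They deduced the existence of unbounded orbits for $d\geq2$, and asked for the optimal topology in such results. Liu \cite{L} later treated the same equation in spaces with derivatives in the periodic variables only.

Gr\'ebert, Paturel and Thomann \cite{GPT} showed that a generic convolution potential restores stability on $\R\times\T^d$. Their theorem requires $d\le4$ and smallness in a weighted version of $H^N$, where $N\ge N_0$ and $N_0$ is a non-explicit integer depending on the Diophantine exponent. They expected the restriction on $d$ to be removable, and pointed to regularity as low as $H^1$ as a very difficult problem.

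Irrational waveguides without potential were considered by Wilson and Yu \cite{WY} and by Camps and Staffilani \cite{CS}. The latter work is, to our knowledge, the strongest available. It gives bounded Sobolev norms in all dimensions for data small in a weighted $H^s$ space, with $s$ above a threshold which is at least $d/2+2\tau$, $\tau$ being the Diophantine exponent of the torus. The limit system there retains some quasi-resonant interactions.

We treat the settings of \cite{GPT} and \cite{CS} together, and lower the regularity to the scaling exponent
\[
s_c=\frac{d-1}{2}.
\]

\subsection{Statement of the results}
Let $\T^d=(\R/2\pi\Z)^d$, let $Q$ be a positive definite quadratic form, and let $\Delta_Q$ be the operator with symbol $-Q(p)$. Let $V\in L^1(\T^d)$ have real Fourier coefficients $\hat V_p$. We consider
\begin{equation}\label{NLS}
i\partial_tU+\DD U=|U|^2U,\qquad U(0)=U_0,\qquad (x,y)\in\R\times\T^d,
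\end{equation}
where $\DD=\partial_x^2+\LL$, and $\LL=\Delta_Q+V\star$ has eigenvalues $\lambda_p=-Q(p)+\hat V_p$. On
\[
\MM=\{(p_0,p_1,p_2,p_3)\in(\Z^d)^4:\ p_0=p_1-p_2+p_3\}
\]
we put $\omega=\lambda_{p_1}-\lambda_{p_2}+\lambda_{p_3}-\lambda_{p_0}$, and we denote by $\nu_1\ge\dots\ge\nu_4$ the numbers $1+|p_j|$ in decreasing order. Let $\Gamma_0$ be either of the following subsets of $\MM$:
\[
\Gtr=\big\{\{p_0,p_2\}=\{p_1,p_3\}\big\},\qquad
\Gsh=\big\{\{Q(p_0),Q(p_2)\}=\{Q(p_1),Q(p_3)\}\big\}.
\]

\begin{assumption}\label{As}
For some $c>0$, one of the following holds on $\MM\setminus\Gamma_0$:
\[
(\mathrm A_\gamma)\quad|\omega|\ge c\,e^{-\nu_1^\gamma}\quad(\gamma>0),\qquad\qquad
(\mathrm D)\quad|\omega|\ge c\,\nu_1^{-\tau}\ \text{ for some }\tau>0 .
\]
\end{assumption}

Condition (D) implies every $(\mathrm A_\gamma)$. The assumption of \cite{GPT}, which involves $\nu_3$ instead of $\nu_1$, implies (D) with $\Gamma_0=\Gsh$. That of \cite{CS} implies (D) with $\Gamma_0=\Gtr$. If $d=1$, (D) holds as soon as $\omega\neq0$ off $\Gtr$, for instance if $V=0$ (see the proof of Lemma~\ref{far}).

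As in \cite{GPT}, for $m>d/2$ let $\mathcal W_m$ be the set of potentials $\hat V_p=R_0(1+|p|)^{-m}v_p$, where $R_0>0$ is fixed and the $v_p$ are independent and uniform in $[-\frac12,\frac12]$. Off $\Gtr$, the event $|\omega|\le\nu_1^{-\tau}$ has probability $O(\nu_1^{m-\tau})$. By the Borel--Cantelli lemma, almost every $V\in\mathcal W_m$ satisfies (D) with $\Gamma_0=\Gtr$.

Write $\|F\|_{E^{\alpha,\rho}}=\|\jb x^\alpha F\|_{L^2_xH^\rho_y}$. We fix
\[
\alpha>\tfrac12,\qquad\qquad \sigma=0\ \text{ if }d=1,\qquad \tfrac{d-2}2<\sigma<\tfrac{d-1}2\ \text{ if }d\ge2,
\]
and we measure the data in
\[
\Sigma=E^{0,s_c}\cap E^{\alpha,\sigma}.
\]
This space contains $E^{\alpha,s_c}$ and involves no derivative in $x$.

\begin{theorem}\label{thm1}
Let $d\ge1$ and $s\ge s_c$. Assume $(\mathrm A_\gamma)$ for some $\gamma<\sigma-\frac{d-2}2$. There are $\eps_0,C>0$ such that, if $\eps=\|U_0\|_\Sigma\le\eps_0$, then \eqref{NLS} has a global solution $U\in\mathcal C([0,\infty);E^{0,s_c})$, and
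\begin{equation}\label{decay}
\sup_{t\ge0}\|U(t)\|_{L^2_xH^{s_c}_y}+\sup_{t\ge1}t^{1/2}\|U(t)\|_{L^\infty_xH^\sigma_y}\le C\eps .
\end{equation}
If moreover $U_0\in H^s(\R\times\T^d)$, of any size, then \eqref{stab} holds.
\end{theorem}

The asymptotic dynamics is given by the limit system
\begin{equation}\label{RS}
i\partial_t\widehat G_{p_0}(t,\xi)=\frac\pi t\sum_{(p_1,p_2,p_3):\,(p_0,\dots,p_3)\in\Gamma_0}e^{it\omega}\,\widehat G_{p_1}\overline{\widehat G_{p_2}}\widehat G_{p_3}(t,\xi),\qquad t\ge1 .
\end{equation}
If $\Gamma_0=\Gtr$, its solutions are explicit:
\begin{equation}\label{expl}
\widehat G_p(t,\xi)=W_p(\xi)\exp\Big(-i\pi\ln t\,\Big(2\sum_q|W_q(\xi)|^2-|W_p(\xi)|^2\Big)\Big).
\end{equation}

\begin{theorem}\label{thm2}
Assume {\rm(D)}, and let $s\ge s_c$ and $0\le\alpha'<\alpha$. There are $\eps_0,\delta_1>0$ such that, if $\|U_0\|_\Sigma\le\eps_0$, then there is a solution $G$ of \eqref{RS} with $G(1)\in E^{0,s_c}\cap E^{\alpha',0}$ and
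\[
\|U(t)-e^{it\DD}G(t)\|_{L^2}=O(t^{-\delta_1}),\qquad\|U(t)-e^{it\DD}G(t)\|_{L^2_xH^{s_c}_y}\longrightarrow0 .
\]
If $U_0\in H^s$, the convergence holds in $H^s$, and $\|U(t)\|_{H^s}$ tends to $\|G(1)\|_{H^s}$.
\end{theorem}

The limit system in \cite{GPT} is \eqref{RS} with $\Gamma_0=\Gsh$ and without the factors $e^{it\omega}$. The two agree when $\omega$ vanishes on $\Gsh$, as it does for radial $\hat V$. For almost every $V\in\mathcal W_m$, however, $\omega\ne0$ on $\Gsh\setminus\Gtr$, and the asymptotics is \eqref{expl}. Theorem~\ref{thm2} also gives \eqref{expl} on the Diophantine waveguides of \cite{CS}.

\begin{corollary}\label{cor}
Let $a>\frac12\max(1,d-1)$ and $s\ge s_c$. For almost every $V\in\mathcal W_m$, if $U_0\in H^s$ and $\|U_0\|_{L^2_xH^{s_c}_y}+\|\jb x^aU_0\|_{L^2}$ is small enough, then \eqref{stab} holds and $\|U(t)\|_{H^s}$ has a limit.
\end{corollary}

For $d=1$ take $\alpha=a$. For $d\ge2$ choose $\frac1{2a}<\theta<\frac1{d-1}$, and use H\"older's inequality with $\alpha=\theta a$, $\sigma=(1-\theta)s_c$. In particular $H^1$ regularity suffices for $d\le3$, including the energy-critical case $\R\times\T^3$. On $\R\times\T$ no derivative is needed.

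\begin{proposition}\label{sharp}
{\rm(a)} Let $0<s<s_c$. For all $\eps,K>0$ there is a smooth solution with $\|\jb x^\alpha U_0\|_{H^s}\le\eps$ and $\|U(T)\|_{H^s}\ge K$ for some $T>0$.

{\rm(b)} The decay estimate in \eqref{decay} is false for $\alpha=\frac12$.

{\rm(c)} Let $d\ge2$, $Q(p)=|p|^2$, and let $s\ge\max(30,d)$ be an integer. There is a dense $G_\delta$ set of $V\in\mathcal W_m$ such that $\omega\ne0$ off $\Gtr$ and such that, for all $\eps,K>0$, some solution satisfies $\|U_0\|_{H^s}+\|xU_0\|_{L^2}\le\eps$ and $\|U(T)\|_{H^s}\ge K$ for some $T>0$.
\end{proposition}

So \eqref{stab} holds for small localized data and almost every potential, but fails for a Baire generic one. We do not treat large data, data without localization, or wave operators. Nor do we determine the best exponent $\gamma$.

The use of a bounded weak norm together with a slowly growing strong norm comes from \cite{HN,KP,HPTV}. Instead of a normal form, we freeze the solution on the intervals $[T,T+T^{3/4}]$ and integrate the explicit kernel of the nonlinearity in time. Van der Corput's lemma then removes the nonresonant terms, uniformly in the $x$ variables. Small divisors are needed only at frequencies below a power of $\ln T$ (a small power of $T$ in Theorem~\ref{thm2}). Above that level we use a symmetrization, related to the high--low cancellations of \cite{Bo} and \cite{CS}.

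\subsection{Notations}
We set $\hat g(\xi)=\frac1{2\pi}\int e^{-ix\xi}g\,dx$ and $F=\sum_pF_p(x)e^{ip\cdot y}$. For $p\in\Z^d$ let $\jb p^2=1+Q(p)$, and $\|a\|_{h^\rho}=\|\jb p^\rho a_p\|_{\ell^2}$. The $H^s$ norm has the symbol $(1+\xi^2+Q(p))^{s/2}$. Constants may depend on $Q,V,\alpha,\sigma,s$ and on the parameters in Assumption~\ref{As}.

\smallskip
$\bullet$ {\it Norms.} Let $\beta=\frac12(\alpha+\frac12)$, $B=E^{\beta,\sigma}$ and $\|F\|_Z=\sup_\xi\|\widehat F(\xi)\|_{h^\sigma}$. Then $\|F\|_Z\lesssim\|F\|_{L^1_xh^\sigma}\lesssim\|F\|_B$. We write
\[
\XX=\{B,\ E^{\alpha,\sigma},\ E^{0,s_c},\ E^{0,s},\ H^s_xL^2_y\}.
\]

$\bullet$ {\it Truncations.} Let $\varphi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The operators $P^x_{\le A}$, $P^\xi_{\le A}$, $P^p_{\le A}$ are the multipliers $\varphi(x/A)$, $\varphi(\xi/A)$, $\mathbf 1_{|p|\le A}$, and $P_{>A}=1-P_{\le A}$. Sums over $A$ are dyadic, with $A\ge1$.

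\smallskip
$\bullet$ {\it The nonlinearity.} Let $n^t[f,g,h]=e^{-it\partial_x^2}\big(e^{it\partial_x^2}f\,\overline{e^{it\partial_x^2}g}\,e^{it\partial_x^2}h\big)$. For $\Gamma\subset\MM$, summing over $\Gamma$ with $p_0$ fixed, we define
\[
\NN^t_\Gamma[F,G,H]_{p_0}=\sum_\Gamma e^{it\omega}n^t[F_{p_1},G_{p_2},H_{p_3}],\qquad
R^t_\Gamma[a,b,c]_{p_0}=\sum_\Gamma e^{it\omega}a_{p_1}\overline{b_{p_2}}c_{p_3}.
\]
The operator $\RR^t_\Gamma$ acts as $R^t_\Gamma$ on the Fourier transforms, at each fixed $\xi$. Equal arguments are written once. The profile $F=e^{-it\DD}U$ solves $i\partial_tF=\NN^t_\MM[F]$.

\smallskip
$\bullet$ {\it Quasi-resonances.} On $\MM$ let
\[
\Omega=Q(p_0)-Q(p_1)+Q(p_2)-Q(p_3)=2Q(p_1-p_2,p_3-p_2).
\]
We put $\Gamma_1=\{|\Omega|\le1+4\|\hat V\|_{\ell^\infty}\}$ if $d\ge2$, so that $|\omega|\ge1$ off $\Gamma_1$. If $d=1$ we put $\Gamma_1=\Gamma_0=\{\Omega=0\}$.

\section{Structure of the nonlinearity}
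For $T\ge1$ we write $T'=T+T^{3/4}$, $I=[T,T']$ and $\kappa=T^{-1/4}=|I|/T$. The aim of this section is the following result. For $d\ge2$ it uses no arithmetic hypothesis.

\begin{proposition}\label{step}
There are $c>0$ and $\delta\in(0,\frac18]$ such that the following holds for every $X\in\XX$.

{\rm(a)} If $\|U_0\|_{E^{0,s_c}}\le c$, the solution exists on $[0,1]$, and $\|F(t)\|_X\lesssim\|U_0\|_X$ there.

{\rm(b)} If $F_*=F(T)$ satisfies $\|F_*\|_\Sigma\le cT^{1/16}$, the solution exists on $I$, and
\begin{align}
\sup_{t\in I}\|F(t)-F_*\|_X&\lesssim\kappa\|F_*\|_\Sigma^2\|F_*\|_X,\label{step1}\\
\Big\|F(T')-F_*+i\int_I\NN^t_{\Gamma_1}[F_*]\,dt\Big\|_X&\lesssim\kappa T^{-\delta}\|F_*\|_\Sigma^2\|F_*\|_X.\label{step2}
\end{align}
\end{proposition}

The constant $\delta$ is decreased finitely many times in this section and is fixed afterwards.

\subsection{The kernel and a transfer principle}
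Inserting the Schr\"odinger kernel in the four factors gives, for $t>0$,
\begin{equation}\label{ker}
n^t[f,g,h](x)=\frac1{4\pi t}\iint e^{-iab/2t}f(x-b)\,\overline{g(x-a-b)}\,h(x-a)\,da\,db .
\end{equation}
If the exponential is replaced by $1$, the Fourier transform of the right side becomes $\frac\pi t\hat f\,\overline{\hat g}\,\hat h$.

\begin{lemma}\label{vdc}
For $\omega\ne0$ and $\zeta\in\R$,
\[
\Big|\int_Ie^{i(\omega t-\zeta/t)}\frac{dt}t\Big|\lesssim(T|\omega|)^{-1/2}.
\]
The bound $(T|\omega|)^{-1}$ also holds, unless $\frac12|\omega|T^2\le|\zeta|\le8|\omega|T^2$.
\end{lemma}
\begin{proof}
Outside the exceptional range, the derivative of the phase is monotone and has modulus at least $|\omega|/2$. This gives $(T|\omega|)^{-1}$, and the integral is also $O(1)$. Inside that range, the second derivative has modulus $\gtrsim|\omega|/T$, and van der Corput's lemma applies.
\end{proof}

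For each of the three families of truncations, the trilinear operators $\TT$ used below satisfy
\begin{equation}\label{supp}
P_{>8A}\TT[P_{\le A}F^1,P_{\le A}F^2,P_{\le A}F^3]=0 .
\end{equation}
For $P^x$ this follows from \eqref{ker}. Given a norm $|\cdot|$ and $\theta>0$, put
\[
|F|_\theta^2=|F|^2+\sum_AA^{2\theta}|P_{>A}F|^2 .
\]
Starting from $E^{0,\rho}$, this adds the weight $\jb x^\theta$, $\jb\xi^\theta$ or $\jb p^\theta$, according to the family. The next lemma is a variant of \cite[Lemma 7.4]{HPTV}.

\begin{lemma}\label{transfer}
Assume \eqref{supp}, and assume that for $i=1,2,3$
\[
|\TT[F^1,F^2,F^3]|\le K|F^i|_{(i)}\prod_{j\ne i}\|F^j\|_{(j)},
\]
where the $P_{\le A}$ are uniformly bounded for all these norms. Then
\[
|\TT[F^1,F^2,F^3]|_\theta\lesssim K\sum_i|F^i|_{(i),\theta}\prod_{j\ne i}\|F^j\|_{(j)} .
\]
\end{lemma}
\begin{proof}
By \eqref{supp}, $P_{>8A}\TT[F^1,F^2,F^3]$ is the image under $P_{>8A}$ of
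\[
\TT[P_{>A}F^1,F^2,F^3]+\TT[P_{\le A}F^1,P_{>A}F^2,F^3]+\TT[P_{\le A}F^1,P_{\le A}F^2,P_{>A}F^3].
\]
Estimate the $i$-th term by the $i$-th hypothesis, and sum in $A$.
\end{proof}

In particular, let $\|\cdot\|_*$ be a norm for which the three families are uniformly bounded. Suppose that
\begin{equation}\label{basic}
\|\TT[F^1,F^2,F^3]\|_{E^{0,\rho}}\le K\|F^i\|_{E^{0,\rho}}\prod_{j\ne i}\|F^j\|_*\qquad(i=1,2,3,\quad\rho\in\{0,\sigma\}).
\end{equation}
Using $P^x$ with $\rho=\sigma$, and $P^p$, $P^\xi$ with $\rho=0$, we obtain
\begin{equation}\label{tame}
\|\TT[F^1,F^2,F^3]\|_X\lesssim K\sum_i\|F^i\|_X\prod_{j\ne i}\|F^j\|_*\qquad(X\in\XX).
\end{equation}
The norms $B$ and $Z$ are admissible choices of $\|\cdot\|_*$. Indeed $P^x_{\le A}$ is a convolution in $\xi$ with a kernel bounded in $L^1$, the operator $P^\xi_{\le A}$ is a convolution in $x$ at scale $1/A$, and translation by $z$ has norm $O(\jb z^\beta)$ on $B$.

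\subsection{Local theory}
We use the spaces $Y$ of \cite{HTT}, with only the $y$ frequencies decomposed. For a right-continuous Hilbert-valued function on an interval, set
\[
\|f\|_{V^2}^2=\sup_t\|f(t)\|^2+\sup_{t_0<\dots<t_k}\sum_j\|f(t_{j+1})-f(t_j)\|^2,
\]
and let $\|F\|_{YE^{0,\rho}}^2=\sum_p\jb p^{2\rho}\|F_p\|_{V^2(L^2_x)}^2$. The norms $YE^{\alpha,\rho}$ and $YH^s_xL^2_y$ are obtained from these by the construction $|\cdot|_\theta$. The norm $YX$ controls $L^\infty_tX$, and it is equivalent to $X$ on functions independent of $t$. The passage from \eqref{basic} to \eqref{tame} holds equally for the $Y$ norms.

We need two known facts. First, if $\|f\|_{V^2}\le1$, then
\begin{equation}\label{atoms}
f=\sum_{k\ge0}f_k,\qquad f_k\text{ a step function with }O(4^k)\text{ steps},\qquad\sup_t\|f_k\|\lesssim2^{-k}
\end{equation}
\cite[Proposition 2.5]{HHK}. Hence an $L^4$ estimate for free solutions extends to $V^2$ profiles, with $f_k$ contributing $O(2^{-k/2})$.

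Second, let $J$ be a unit interval, and let $\Pi_C$ project onto a cube $C\subset\Z^d$ of side $M\geq1$. For any $\sigma_0\ge0$ with $\sigma_0>\frac{d-2}2$,
\begin{equation}\label{str}
\|e^{it\LL}\Pi_Cf\|_{L^4(J\times\T^d)}\lesssim M^{\sigma_0/2}\|\Pi_Cf\|_{L^2}.
\end{equation}
For $V=0$ this is due to Zygmund \cite{Zy} if $d=1$, and to Bourgain and Demeter \cite[Theorems 2.2 and 2.4]{BD} if $d\ge2$. Their derivation from decoupling applies to any positive definite $Q$, and Galilean invariance moves the cube. The potential is included by expanding $e^{it\hat V_p}$ in a power series on $J$. By Minkowski's inequality, \eqref{str} holds for Hilbert-valued $f$.

In the next two lemmas we consider two cases:
\begin{itemize}
\item[(i)] the interval $[0,1]$, with $\kappa=1$ and $(b,\varrho)=(0,s_c)$;
\item[(ii)] the interval $I$, with $\kappa=T^{-1/4}$ and $(b,\varrho)=(\beta,\sigma)$.
\end{itemize}

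\begin{lemma}\label{bil}
In both cases, for $0\le\rho\le\varrho$,
\[
\|e^{it\DD}F\cdot e^{it\DD}G\|_{L^2_{t,x,y}}\lesssim\kappa^{1/2}\|F\|_{YE^{0,\rho}}\|G\|_{YE^{b,\varrho-\rho}} .
\]
\end{lemma}
\begin{proof}
For $d=1$ we have $\varrho=0$, and the $L^4$ estimates below give the result directly. Let $d\ge2$. Suppose that the $y$ frequencies of $F$ and $G$ lie in dyadic shells of sizes $M\le N$, in either order. Put $\theta=M/N+1/M$. We claim that for some $\delta_0>0$
\begin{equation}\label{dyad}
\|e^{it\DD}F\cdot e^{it\DD}G\|_{L^2}\lesssim\kappa^{1/2}M^\varrho\theta^{\delta_0}\|F\|_{YE^{0,0}}\|G\|_{YE^{b,0}} .
\end{equation}
This implies the lemma. For $M\ll N$, use almost orthogonality in $N$ and $\sum_{M\le N}\theta^{\delta_0}\lesssim1$. For $M\sim N$, use the Cauchy--Schwarz inequality. By almost orthogonality again, we may assume in \eqref{dyad} that both factors have $y$ frequencies in cubes of side $O(M)$.

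\smallskip
$\bullet$ {\it Case} (ii). At fixed $(t,y)$, the dispersive estimate gives
\[
\|e^{it\DD}F\cdot e^{it\DD}G\|_{L^2_x}\lesssim T^{-1/2}\|e^{it\LL}F\|_{L^2_x}\|\jb x^\beta e^{it\LL}G\|_{L^2_x}.
\]
Apply \eqref{str} and \eqref{atoms} to each factor, with $\sigma_0<\sigma$ if $d\geq2$. The resulting constant is $T^{-1/2}|I|^{1/2}M^{\sigma_0}=\kappa^{1/2}M^{\sigma_0}$, which proves \eqref{dyad}.

\smallskip
$\bullet$ {\it Case} (i). Let $f,g$ be independent of $t$, with the $y$ frequencies of $g$ in a cube $C$ of side $O(M)$. Multiply the product by a function of $t$ which has compactly supported Fourier transform and modulus at least $1$ on $[0,1]$. The Plancherel and Cauchy--Schwarz inequalities give, as in \cite{TT},
\[
\|e^{it\DD}f\cdot e^{it\DD}g\|_{L^2}^2\lesssim\mathfrak m\,\|f\|_{L^2}^2\|g\|_{L^2}^2,\qquad
\mathfrak m=\sup_{z,n}\sum_{p\in C}\phi\big(z-Q(p-n/2)\big).
\]
Here $n$ runs over the $y$ frequencies of the product, and $\phi(z)=\mathbf 1_{z\ge-C_0}\jb z^{-1/2}$ bounds the measure of $\{\xi:|\xi^2-z|\le C_0\}$. On a coordinate line $Q(p-n/2)$ has the form $a(k-k_0)^2+a'$, and comparison with an integral gives $\sum_k\phi(z-a(k-k_0)^2)\lesssim1$. Thus $\mathfrak m\lesssim M^{d-1}$, and so
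\begin{equation}\label{L4}
\|e^{it\DD}\Pi_Cf\|_{L^4([0,1]\times\R\times\T^d)}\lesssim M^{s_c/2}\|\Pi_Cf\|_{L^2}.
\end{equation}
This settles the case $d=1$, and the case $N\le C_1M$ for any fixed $C_1$.

Now let $d\ge2$, $|p|\lesssim M$ and $|n|\sim N\ge C_1M$, with $C_1$ large. We show that $\mathfrak m\lesssim M^{d-1}\theta^{1/8}$. Write $q(p)=Q(p-n/2)$ and $K=\theta^{-1/4}\le M$. Choose $j$ with $|\partial_jq|\gtrsim N$ on $C$. On each line parallel to $e_j$ the values of $q$ are $cN$-separated. So the points of this line with $|z-q|>K$ contribute at most
\[
CK^{-1/2}+C\sum_{1\le k\lesssim M}(kN)^{-1/2}\lesssim\theta^{1/8}.
\]
It remains to count the set $S$ of points with $|z-q|\le K$ in a fixed lattice plane parallel to $e_j$ and to another coordinate axis.

If $p,p+w\in S$ and $w\ne0$, then $|\nabla q(0)\cdot w|\lesssim M|w|$. Hence $w$ makes an angle $O(M/N)$ with a fixed line in the plane. Since $|w|\lesssim M$, there are $O(M(1+M^2/N))=O(M^2\theta)$ possible $w$. If also $p',p'+w\in S$, a second difference gives $|Q(w,p'-p)|\le2K$. The vectors $w$ and $p'-p$ are almost parallel, so $|p'-p|\lesssim K$. Therefore
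\[
|S|^2\lesssim|S|+K^2M^2\theta,\qquad\text{whence}\qquad|S|\lesssim M\theta^{1/4}.
\]
Summing over $O(M^{d-1})$ lines and $O(M^{d-2})$ planes proves the bound on $\mathfrak m$.

Finally, normalize $F,G$ and decompose them by \eqref{atoms}. The pair $(F_k,G_l)$ contributes $O(M^{s_c}2^{-(k+l)/2})$ by \eqref{L4}. It also contributes $O(M^{s_c}\theta^{1/16})$, by the bound on $\mathfrak m$ applied on each of its $O(4^k+4^l)$ common steps. Summing the geometric mean of these bounds gives \eqref{dyad}.
\end{proof}

\begin{lemma}\label{tri}
In both cases, with the integral starting at the left endpoint, and for $X\in\XX$,
\[
\Big\|\int^t\NN^{t'}_\MM[F^1,F^2,F^3]\,dt'\Big\|_{YX}\lesssim\kappa\sum_i\|F^i\|_{YX}\prod_{j\ne i}\|F^j\|_{YE^{b,\varrho}} .
\]
\end{lemma}
\begin{proof}
Call the integral $\TT$. By density we may assume that only finitely many modes $p$ occur, in which case $\TT$ is continuous in time. The $V^2$ norm of a primitive is computed by testing against step functions whose values are square summable. Hence
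\[
\|\TT\|_{YE^{0,0}}\lesssim\sup_{\|F^0\|_{YE^{0,0}}\le1}\int\prod_{j=0}^3|e^{it\DD}F^j|\,dt\,dx\,dy .
\]
Let $\{i,j,k\}=\{1,2,3\}$. Pairing $F^0$ with $F^k$ and $F^i$ with $F^j$, we get from Lemma~\ref{bil}
\[
\|\TT\|_{YE^{0,0}}\lesssim\kappa\|F^i\|_{YE^{0,\rho}}\|F^j\|_{YE^{b,\varrho-\rho}}\|F^k\|_{YE^{b,\varrho}},\qquad\rho\in\{0,\sigma\}.
\]
For $\rho=0$ this is the $Y$ version of \eqref{basic}. If $\sigma>0$, fix $i$ and apply Lemma~\ref{transfer} with $P^p$ and $\theta=\sigma$. Use the estimate with $\rho=0$ for the slot $i$, and the estimate with $\rho=\sigma$ for each of the other two slots. This gives \eqref{basic} for $\rho=\sigma$, and \eqref{tame} follows.
\end{proof}

\subsection{Quasi-resonant interactions}
The first estimate below is in the spirit of \cite[Lemma 7.1]{HPTV}.

\begin{lemma}\label{near}
Let $\sigma_0$ be as in \eqref{str}. If two of $\rho_0,\dots,\rho_3$ equal $0$ and the other two equal $\sigma_0$, then
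\begin{equation}\label{disc}
\sum_{\Gamma_1}\prod_{j=0}^3|a^j_{p_j}|\lesssim\prod_{j=0}^3\|a^j\|_{h^{\rho_j}} .
\end{equation}
For $\Gamma\subset\Gamma_1$, $t\ge1$ and $X\in\XX$, we have
\begin{align}
\|\NN^t_\Gamma[F^1,F^2,F^3]\|_X&\lesssim t^{-1}\sum_i\|F^i\|_X\prod_{j\ne i}\big(\|F^j\|_Z+t^{-\delta}\|F^j\|_B\big),\label{nearN}\\
\|\RR^t_\Gamma[F]\|_X&\lesssim\|F\|_Z^2\|F\|_X,\label{nearR}\\
\big\|\NN^t_\Gamma[F]-\tfrac\pi t\RR^t_\Gamma[F]\big\|_{Z\cap L^2}&\lesssim t^{-1-\delta}\|F\|_B^3.\label{NR}
\end{align}
\end{lemma}
\begin{proof}
Let $f^j$ have Fourier coefficients $|a^j_p|$, and put $w^j=e^{it\Delta_Q}f^j$. The Gaussian has a positive Fourier transform, and $\Omega$ is bounded on $\Gamma_1$. So the sum in \eqref{disc} is at most $C\iint e^{-t^2}\overline{w^0}w^1\overline{w^2}w^3\,dy\,dt$. Decomposing into cubes and using \eqref{str} with a slightly smaller exponent (the same one if $d=1$) gives $\|w^iw^j\|_{L^2(J\times\T^d)}\lesssim\|f^i\|_{L^2}\|f^j\|_{H^{\sigma_0}}$. This proves \eqref{disc}.

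Since $\jb{p_0}^\sigma\lesssim\sum_{j\geq1}\jb{p_j}^\sigma$, it follows that for each $i$
\begin{equation}\label{Rseq}
\|R^t_\Gamma[a^1,a^2,a^3]\|_{h^\rho}\lesssim\|a^i\|_{h^\rho}\prod_{j\ne i}\|a^j\|_{h^\sigma},\qquad\rho\in\{0,\sigma\}.
\end{equation}
The same holds with arbitrary bounded coefficients in the sum. Applied at fixed $\xi$, this gives \eqref{basic} for $\RR^t_\Gamma$ with the norm $Z$, hence \eqref{nearR}.

Next, $|e^{ix^2/4t}-1|\lesssim t^{-\delta}|x|^{2\delta}$. If $2\delta<\beta-\frac12$, the explicit Schr\"odinger kernel therefore yields
\begin{equation}\label{disp}
\|e^{it\partial_x^2}F\|_{L^\infty_xh^\sigma}\lesssim t^{-1/2}\big(\|F\|_Z+t^{-\delta}\|F\|_B\big).
\end{equation}
Applying \eqref{Rseq} at fixed $x$ to the functions $e^{it\partial_x^2}F^j$ gives \eqref{basic} for $\NN^t_\Gamma$, hence \eqref{nearN}.

Finally, in \eqref{ker} we have $|e^{-iab/2t}-1|\lesssim t^{-\delta}\prod_j\jb{x_j}^{2\delta}$, where the $x_j$ are the arguments of the three inputs. By \eqref{Rseq} and Young's inequality, the difference in \eqref{NR} is $O(t^{-1-\delta}\|F\|_B^3)$ in $L^1_xh^\sigma\cap L^2_xh^\sigma$.
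\end{proof}

\subsection{Nonresonant interactions}

\begin{lemma}\label{far}
For $F$ independent of $t$ and $X\in\XX$,
\[
\Big\|\int_I\NN^t_{\MM\setminus\Gamma_1}[F]\,dt\Big\|_X\lesssim\kappa T^{-\delta}\|F\|_\Sigma^2\|F\|_X .
\]
\end{lemma}
\begin{proof}
$\bullet$ Let $d\ge2$ and $R=T^{1/(8d)}$. Split each input as $P^p_{\le R}F+P^p_{>R}F$. Since $\beta<\alpha$ and $\sigma<s_c$, H\"older's inequality gives
\[
\|P^p_{>R}F\|_B\lesssim R^{-(1-\beta/\alpha)(s_c-\sigma)}\|F\|_\Sigma .
\]
For a term with at least two high factors, write $\NN_{\MM\setminus\Gamma_1}=\NN_\MM-\NN_{\Gamma_1}$, and use Lemma~\ref{tri} and \eqref{nearN}. At least one high factor is then measured in $B$, which gives the claim.

Each remaining term is $\TT=\int_I\NN^t_\Gamma\,dt$ for a set $\Gamma$ on which $|\omega|\ge1$ and two specified input indices are at most $R$. By \eqref{ker} and Lemma~\ref{vdc},
\[
|\TT[F^1,F^2,F^3]_{p_0}(x)|\lesssim T^{-1/2}\sum_\Gamma\iint|F^1_{p_1}(x-b)F^2_{p_2}(x-a-b)F^3_{p_3}(x-a)|\,da\,db .
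\]
Young's inequality in $p$, with the two low factors in weighted $\ell^1$, costs $R^d$. Young's inequality $L^2*L^1*L^1\subset L^2$ in $x$ then gives \eqref{basic} with the norm $B$ and $K\lesssim T^{-1/2}R^d=\kappa T^{-1/8}$. We conclude by \eqref{tame}.

\smallskip
$\bullet$ Let $d=1$. Put $k=p_1-p_2$ and $l=p_3-p_2$, so that $\Omega=2Q(1)kl$. We have $|\omega|\sim|kl|$ off $\Gamma_0$. This is clear when $|kl|$ is large. When $|kl|$ is bounded it holds for large $|p_2|$, because $\hat V_p\to0$. On the finitely many remaining quadruples $\omega\neq0$.

If $|kl|\sim K$, then $\min(|k|,|l|)\lesssim K^{1/2}$. Fixing this smaller variable and using the Cauchy--Schwarz inequality twice gives
\[
\sum_{|kl|\sim K}\prod_{j=0}^3|a^j_{p_j}|\lesssim K^{1/2}\prod_{j=0}^3\|a^j\|_{\ell^2}.
\]
For fixed $(a,b)$ in \eqref{ker}, only $O(1)$ dyadic values of $K$ meet the exceptional range of Lemma~\ref{vdc}. Each of these contributes $(TK)^{-1/2}K^{1/2}$, and the others contribute $\sum_K(TK)^{-1}K^{1/2}$ in total. So \eqref{basic} holds with the norm $B$ and a constant $O(T^{-1/2})=O(\kappa T^{-1/4})$.
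\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Let $F_*$ be the value at the left endpoint. In both cases $\kappa\|F_*\|_{E^{b,\varrho}}^2$ is small. By Lemma~\ref{tri}, the Duhamel map is a contraction on a ball of $YE^{b,\varrho}$, and its iterates are bounded in $YX$ by $C\|F_*\|_X$. The fixed point is the solution referred to throughout. It satisfies
\[
\|F-F_*\|_{YX}\lesssim\kappa\|F_*\|_{E^{b,\varrho}}^2\|F_*\|_X,
\]
which gives (a) and \eqref{step1}. By Lemma~\ref{tri} again, replacing $F(t)$ by $F_*$ in $\int_I\NN^t_\MM[F(t)]\,dt$ costs
\[
C\kappa^2\|F_*\|_B^4\|F_*\|_X\lesssim\kappa T^{-1/8}\|F_*\|_\Sigma^2\|F_*\|_X .
\]
Lemma~\ref{far} now gives \eqref{step2}.
\end{proof}

\section{The resonant system}

\subsection{First integrals and well-posedness}
For a real function $b$ put $b_p=b(Q(p))$ and $[b]=b_{p_0}-b_{p_1}+b_{p_2}-b_{p_3}$. The sets $\Gamma_0$ and $\Gamma_1$ are invariant under $p_0\leftrightarrow p_2$, under $p_1\leftrightarrow p_3$, and under $(p_0,p_1,p_2,p_3)\mapsto(p_1,p_0,p_3,p_2)$. The last map changes the sign of $\omega$. Hence, for $\Gamma=\Gamma_0$ or $\Gamma_1$,
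\begin{equation}\label{sym}
\im\langle R^t_\Gamma[a],ba\rangle=\frac14\im\sum_\Gamma[b]\,e^{it\omega}\,\overline{a_{p_0}}a_{p_1}\overline{a_{p_2}}a_{p_3}.
\end{equation}
Note that $[b]=0$ on $\Gamma_0$.

\begin{lemma}\label{flow}
System \eqref{RS} has a global flow $\Phi(t,t')$ on $Z\cap L^2$. For each $\xi$ and $b\ge0$ it conserves $\sum_pb_p|\widehat G_p(\xi)|^2$. If $\|G\|_Z,\|G'\|_Z\le\eps$ and $\Lambda=\max(t/t',t'/t)$, then
\[
\|\Phi(t,t')G-\Phi(t,t')G'\|_{L^2}\le\Lambda^{C\eps^2}\|G-G'\|_{L^2},\qquad
\|\Phi(t,t')G\|_{E^{\alpha,\sigma}}\le\Lambda^{C\eps^2}\|G\|_{E^{\alpha,\sigma}} .
\]
\end{lemma}
\begin{proof}
By \eqref{Rseq}, the system is a locally Lipschitz differential equation in $h^\sigma$ for each $\xi$. The conservation laws follow from \eqref{sym} for bounded $b$, and by monotone convergence in general. In particular the $h^\sigma$ norm is conserved, so solutions are global. The two bounds follow from \eqref{Rseq} with $\rho=0$, from \eqref{nearR}, and from Gronwall's lemma.
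\end{proof}

\subsection{Estimation of the quasi-resonant flux}
Assume $(\mathrm A_\gamma)$, fix $\eta$ with $\gamma<\eta<\sigma-\frac{d-2}2$, and put
\[
\mu(T)=(1+\ln T)^{-\eta/\gamma}.
\]
This function is integrable against $dT/T$ and dominates every negative power of $T$. We consider two kinds of real Fourier multipliers $m$, each associated with a space $X$:
\begin{itemize}
\item[(y)] $m=b(Q(p))$ with $|b(\lambda)|+(1+\lambda)|b'(\lambda)|\lesssim(1+\lambda)^\rho$, where $\rho\in\{s_c,s\}$ and $X=E^{0,\rho}$;
\item[(x)] $m=m(\xi)$ with $|m^{(k)}(\xi)|\lesssim\jb\xi^{2s-k}$ for $k\le4$, where $X=H^s_xL^2_y$.
\end{itemize}

\begin{lemma}\label{flux}
For every sequence $a$,
\begin{equation}\label{fluxZ}
\Big|\im\int_I\langle R^t_{\Gamma_1}[a],a\rangle_{h^\sigma}\frac{dt}t\Big|\lesssim\kappa\mu(T)\|a\|_{h^\sigma}^4 .
\end{equation}
Let $F$ be independent of $t$, with $\|F\|_Z\le\eps$ and $\|F\|_\Sigma\le\eps T^{\delta/4}$. In both cases {\rm(y)} and {\rm(x)},
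\begin{equation}\label{fluxH}
\Big|\im\int_I\langle\NN^t_{\Gamma_1}[F],mF\rangle\,dt\Big|\lesssim\eps^2\kappa\mu(T)\|F\|_X^2 .
\end{equation}
\end{lemma}
\begin{proof}
$\bullet$ {\it Estimate \eqref{fluxZ} and case} (y). For $d=1$ the left sides vanish by \eqref{sym}, so let $d\ge2$. Let $b$ be as in (y), with any $\rho\ge\sigma$. We claim that on $\Gamma_1$
\begin{equation}\label{symb}
|[b]|\lesssim\nu_1^{2\rho}(\nu_3/\nu_1)^{\min(2,2\rho)}\lesssim\nu_1^{-\eta}\,\nu_1^\rho\nu_2^\rho\nu_3^\eta .
\end{equation}
The second inequality holds because $\nu_1\sim\nu_2$ and $\eta<\min(\sigma,\frac12)$. The first is trivial unless $\nu_3\ll\nu_1$. In that case, since $\Omega$ is bounded, the two largest frequencies $p,p'$ enter $\Omega$ with opposite signs, and $|Q(p)-Q(p')|\lesssim\nu_3^2$. Thus $|b_p-b_{p'}|\lesssim\nu_1^{2\rho-2}\nu_3^2$, while the other two terms are $O(\nu_3^{2\rho})$.

Let $R=(\frac14\ln T)^{1/\gamma}$. By \eqref{symb} and \eqref{disc} with $\sigma_0=\sigma-\eta$,
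\begin{equation}\label{high}
\sum_{\Gamma_1,\ \nu_1>R}|[b]|\prod_{j=0}^3|a_{p_j}|\lesssim\mu(T)\|a\|_{h^\rho}^2\|a\|_{h^\sigma}^2 .
\end{equation}
If instead $\nu_1\le R$, then either $[b]=0$ or $|\omega|\gtrsim T^{-1/4}$. In the latter case the integral in Lemma~\ref{vdc} is $O(T^{-3/8})=O(\kappa T^{-1/8})$. Taking $b(\lambda)=(1+\lambda)^\sigma$, and using \eqref{sym} and \eqref{disc}, we obtain \eqref{fluxZ}.

In case (y), apply \eqref{sym} at each $(t,x)$ to $a=e^{it\partial_x^2}F(x)$, and integrate. By \eqref{high} and \eqref{disp}, the part $\nu_1>R$ is $O(\eps^2\kappa\mu(T)\|F\|_X^2)$. For the part $\nu_1\le R$, use \eqref{ker} and integrate first in $t$. Then use $|[b]|\lesssim\nu_1^\rho\nu_2^\rho$, estimate \eqref{disc}, and Young's inequality with the two highest frequencies in $L^2_x$ and the other two in $L^1_x$. The result is $O(\kappa T^{-1/8}\|F\|_B^2\|F\|_X^2)$, which is acceptable since $\delta\le\frac18$.

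\smallskip
$\bullet$ {\it Case} (x). Write $m=\sum_Am_A$, with $m_A$ supported in $A/2\le|\xi|\le2A$ (in $|\xi|\le2$ if $A=1$). Then $\|\widehat{m_A''}\|_{L^1}\lesssim A^{2s-2}$. In Fourier variables $\xi_0=\xi_1-\xi_2+\xi_3$, the operator $n^t$ has symbol $e^{2it\varpi}$, where $\varpi=(\xi_1-\xi_2)(\xi_3-\xi_2)$. Symmetrization replaces $m_A(\xi_0)$ by one quarter of
\[
\sum_{j=0}^3(-1)^jm_A(\xi_j)=\varpi\int_0^1\!\!\int_0^1m_A''\big(\xi_2+\theta_1(\xi_1-\xi_2)+\theta_2(\xi_3-\xi_2)\big)\,d\theta_1d\theta_2 .
\]
For $A>64$, split each of the four factors with $P^\xi_{\le A/64}$. The symbol above vanishes when three factors are low, so only terms with at least two high factors remain.

By Fourier inversion, the double integral is a superposition, of total mass $O(A^{2s-2})$, of translations in $x$ of the inputs. The factor $\varpi$ replaces $n^t$ by $\frac1{2i}\partial_tn^t$. Since $\omega$ is bounded on $\Gamma_1$, an integration by parts and Lemma~\ref{vdc} show that the kernel of $\int_Ie^{it\omega}\partial_tn^t\,dt$ is
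\[
O\big(T^{-1}+|\omega|^{1/2}T^{-1/2}\big)=O(T^{-1/2}).
\]
Use \eqref{disc} and Young's inequality, with two high factors in $L^2_x\ell^2$ and the other two in $L^1_xh^\sigma$. These norms are translation invariant. For $A\le64$ do the same without splitting. The total is at most
\[
CT^{-1/2}\|F\|_B^2\Big(\|F\|_{L^2}^2+\sum_{A>64}A^{2s-2}\|P^\xi_{>A/64}F\|_{L^2}^2\Big)\lesssim\eps^2\kappa T^{-1/8}\|F\|_X^2 .\qedhere
\]
\end{proof}

\section{Proof of the theorems}
Let $T_0=1$ and $T_{n+1}=T_n+T_n^{3/4}$. Write $I_n=[T_n,T_{n+1}]$, $\kappa_n=T_n^{-1/4}$, $\mu_n=\mu(T_n)$ and $F^n=F(T_n)$. Since $\kappa_n\sim\ln(T_{n+1}/T_n)$,
\begin{equation}\label{sums}
\sum_{k<n}\kappa_k\lesssim\ln T_n,\qquad\sum_n\kappa_n\mu_n<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{step}(a), $\|F^0\|_Z+\|F^0\|_\Sigma\le C_2\eps$ for some constant $C_2$. We prove by induction that
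\begin{equation}\label{boot}
\|F^n\|_Z\le2C_2\eps,\qquad\|F^n\|_\Sigma\le2C_2\eps\,T_n^{\delta/4}.
\end{equation}
Assume this up to rank $n$. Then Proposition~\ref{step}(b) applies on $I_n$. By \eqref{step2} and \eqref{nearN},
\begin{equation}\label{incr}
\|F^{n+1}-F^n\|_X\lesssim\eps^2\kappa_n\|F^n\|_X,\qquad\text{hence}\qquad\|F^{n+1}\|_X\le T_{n+1}^{C\eps^2}\|F^0\|_X .
\end{equation}
For small $\eps$ this gives the second bound in \eqref{boot} at rank $n+1$.

Fix $\xi$, and put $a=\widehat{F^n}(\xi)$ and $a'=\widehat{F^{n+1}}(\xi)$. By \eqref{step2} with $X=B$ and by \eqref{NR},
\[
\Big\|a'-a+i\pi\int_{I_n}R^t_{\Gamma_1}[a]\frac{dt}t\Big\|_{h^\sigma}\lesssim\eps^3\kappa_nT_n^{-\delta/4}.
\]
In particular $\|a'-a\|_{h^\sigma}\lesssim\eps^3\kappa_n$. Expanding the square and using \eqref{fluxZ}, we find
\[
\big|\|a'\|_{h^\sigma}^2-\|a\|_{h^\sigma}^2\big|\lesssim\eps^4\kappa_n\mu_n .
\]
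The same holds at all earlier ranks. By \eqref{sums}, $\|F^{n+1}\|_Z^2\le C_2^2\eps^2+C\eps^4$, which closes the induction. The solution is therefore global. The decay estimate follows from \eqref{boot}, from \eqref{step1} with $X=B$, and from \eqref{disp}.

Now let $(m,X)$ be of type (y) or (x), with $U_0\in X$. Expanding the square and using \eqref{step2}, \eqref{incr} and \eqref{fluxH} gives
\begin{equation}\label{energy}
\big|\langle mF^{n+1},F^{n+1}\rangle-\langle mF^n,F^n\rangle\big|\lesssim\eps^2\kappa_n\mu_n\|F^n\|_X^2 .
\end{equation}
Take $m=\jb p^{2\rho}$ or $m=\jb\xi^{2s}$. By \eqref{sums} and Proposition~\ref{step}(a), $\sup_n\|F^n\|_X\lesssim\|U_0\|_X$. Moreover, by \eqref{step1},
\begin{equation}\label{between}
\sup_{t\in I_n}\|F(t)-F^n\|_X\lesssim\eps^2T_n^{-1/8}\|U_0\|_X .
\end{equation}
Since $H^s=E^{0,s}\cap H^s_xL^2_y$ and $e^{it\DD}$ is an isometry of these spaces, the theorem follows.
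\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The previous proof applies, since (D) implies every $(\mathrm A_\gamma)$. We first estimate in $L^2$ the integral $\int_{I_n}\RR^t_{\Gamma_1\setminus\Gamma_0}[F^n]\,dt/t$, which vanishes if $d=1$. Let $R=T_n^{1/(2\tau)}$.

If $\nu_1>R$, some input frequency satisfies $\jb{p_j}\gtrsim R$. Placing that input in $\ell^2$ in \eqref{Rseq} gives the bound $\eps^3\kappa_nR^{-\sigma}$. If $\nu_1\le R$, then $|\omega|\gtrsim T_n^{-1/2}$, and integration in $t$ gives the bound $\eps^3T_n^{-1/2}=\eps^3\kappa_nT_n^{-1/4}$.

By \eqref{Rseq}, $\Phi(T_{n+1},T_n)F^n$ differs from $F^n-i\pi\int_{I_n}\RR^t_{\Gamma_0}[F^n]\,dt/t$ by $O(\eps^5\kappa_n^2)$ in $L^2$. Together with \eqref{step2} and \eqref{NR}, this shows that for some $\delta_1\in(0,\frac18)$
\[
\|F^{n+1}-\Phi(T_{n+1},T_n)F^n\|_{L^2}\lesssim\eps^3\kappa_nT_n^{-3\delta_1}.
\]
Put $G^n=\Phi(1,T_n)F^n$, and take $\eps$ so small that the exponent $C\eps^2$ of Lemma~\ref{flow} is at most $\delta_1$. Then $\|G^{n+1}-G^n\|_{L^2}\lesssim\kappa_nT_n^{-2\delta_1}$. So $G^n$ converges in $L^2$ to some $G^\infty$, at the rate $T_n^{-2\delta_1}$.

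By the conservation laws and Fatou's lemma, $\|G^\infty\|_Z\lesssim\eps$ and $G^\infty\in E^{0,s_c}$. Likewise $G^\infty\in H^s$ if $U_0\in H^s$. Set $G(t)=\Phi(t,1)G^\infty$. Lemma~\ref{flow} gives $\|F^n-G(T_n)\|_{L^2}\lesssim T_n^{-\delta_1}$. Both $F$ and $G$ vary by $O(T_n^{-1/8})$ in $L^2$ on $I_n$. This proves the $L^2$ estimate.

By \eqref{incr} and Lemma~\ref{flow} we also have $\|G^n\|_{E^{\alpha,\sigma}}\lesssim T_n^{C\eps^2}$. Interpolate this with the $L^2$ rate along a subsequence with $T_{n_k}\sim2^k$. If $\eps$ is small depending on $\alpha'$, this subsequence is Cauchy in $E^{\alpha',0}$, so $G^\infty\in E^{\alpha',0}$.

It remains to upgrade the convergence. Apply \eqref{energy} to the symbols
\[
m_A=\jb p^{2\rho}\big(1-\varphi(Q(p)/A)\big)\qquad\text{and}\qquad m_A=\jb\xi^{2s}\big(1-\varphi(\xi/A)\big),
\]
which are of types (y) and (x) uniformly in $A\geq1$. For every $n_0$ we get
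\[
\limsup_{A\to\infty}\ \sup_{n\ge n_0}\ \langle m_AF^n,F^n\rangle\lesssim\|U_0\|_X^2\sum_{n\ge n_0}\kappa_n\mu_n,
\]
and the right side tends to $0$ as $n_0\to\infty$. For $G$, the quantity $\langle m_AG(t),G(t)\rangle$ is independent of $t$ and tends to $0$ as $A\to\infty$. On bounded frequencies, convergence in $L^2$ implies convergence in $X$. With \eqref{between} we conclude that $\|F(t)-G(t)\|_X\to0$. Finally, $\|G(t)\|_{H^s}$ is constant by Lemma~\ref{flow}.
\end{proof}

\section{Optimality of the hypotheses}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(a) We use the small dispersion argument of \cite{CCT}. Let $\psi$ be a standard bump function on $\R^{1+d}$. Put $\Lambda=\eps n^{(d+1)/2-s}$ and $U_0=\Lambda\psi(nx,ny)$, so that $\|\jb x^\alpha U_0\|_{H^s}\lesssim\eps$. Write $U=\Lambda v(\Lambda^2t,nx,ny)$. On the dilated waveguide,
\[
i\partial_tv+(n/\Lambda)^2(\partial_x^2+\Delta_Q)v+\Lambda^{-2}\mathcal V_nv=|v|^2v,
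\]
where the $\mathcal V_n$ are uniformly bounded Fourier multipliers. Since $s<s_c$, we have $n/\Lambda\to0$. Fix $k>(d+1)/2$. The algebra constant of $H^k$ is uniform in $n$, so Gronwall's lemma gives $v-\psi e^{-it|\psi|^2}\to0$ in $H^k$, locally uniformly in $t$. Hence
\[
\liminf_{n\to\infty}\|U(t/\Lambda^2)\|_{H^s}\gtrsim\eps\|\psi e^{-it|\psi|^2}\|_{\dot H^s},
\]
and the right side tends to infinity with $t$.

\smallskip
(b) Suppose the estimate held with $\alpha=\frac12$. Apply it to $U_0=\eps f(x)$, with $f$ a Schwartz function, and let $\eps\to0$. This gives $t^{1/2}\|e^{it\partial_x^2}f\|_{L^\infty}\lesssim\|\jb x^{1/2}f\|_{L^2}$. Letting $t\to\infty$ yields $|\int f|\lesssim\|\jb x^{1/2}f\|_{L^2}$, which is false because $\jb x^{-1/2}\notin L^2$.

\smallskip
(c) We use the following result for $V=0$. For $d\ge2$ and integer $s\ge30$, there are global solutions $W$ with $\|W(0)\|_{H^s}+\|xW(0)\|_{L^2}$ arbitrarily small and $\sup_t\|W(t)\|_{H^s}=\infty$. This is \cite[Corollary 1.4]{HPTV}, the weighted smallness being provided by the construction of the wave operator in Section~5 there. For $d>2$, take $W$ independent of $y_3,\dots,y_d$.

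With the product topology, $\mathcal W_m$ is a compact metrizable space, and $V\mapsto\hat V\in\ell^\infty$ is continuous. Let $O_k$ be the set of $V$ for which some $H^s$ solution on some interval $[0,T]$ satisfies
\[
\|U_0\|_{H^s}+\|xU_0\|_{L^2}<1/k,\qquad\|U(T)\|_{H^s}>k .
\]
Since $H^s$ is an algebra, the solution depends continuously on $\hat V\in\ell^\infty$, so $O_k$ is open.

Suppose that $\hat V_p=0$ for $|p|\ge n$, and set
\[
U(t,x,y)=2n\,e^{i(ny_1-n^2t)}\,W\big(4n^2t,\,2nx,\,2n(y-2nte_1)\big).
\]
By scaling and Galilean invariance, $U$ solves the equation without potential. Its $y$ frequencies lie in $ne_1+2n\Z^d$, so $V\star U=0$ and $U$ solves \eqref{NLS}. Its norms are comparable to those of $W$, with constants depending only on $n$ and $s$. Hence $V\in O_k$ for every $k$, and each $O_k$ is dense.

For each quadruple outside $\Gtr$, the set $\{V:\omega\ne0\}$ is also open and dense. Baire's theorem concludes the proof.
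\end{proof}

\end{document}
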